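\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newcommand{\OO}{\mathcal{O}_X}
\newcommand{\Lt}{L_{\theta}}

\begin{document}

\title[Frobenius-Destabilized Bundles in Characteristic 2]
{Frobenius-Destabilized Bundles on Curves of Genus 2 in Characteristic 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a curve of genus 2 in characteristic 2, the Frobenius map $F$
destabilizes a single stable bundle of rank 2 whose determinant is a
given theta characteristic. We deduce this theorem of Joshi and Xia
from one identity: multiplication by a function $g$ on $F_*\OO$ has
determinant $g$. The argument makes no stability assumption, so it
applies to Higgs bundles as well. We also give a short proof of their
theorem that Higgs fields restore stability.
\end{abstract}

\maketitle

\section{Introduction and Results}

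Fix an algebraically closed field $k$ of characteristic 2 and a smooth
connected projective curve $X$ of genus 2 over $k$. Write $\Omega$ for
the canonical bundle and
$$
F : X \longrightarrow X
$$
for the absolute Frobenius morphism. The line bundle
$\Lt = F_*\OO/\OO$ is a theta characteristic \cite{Ra}.

The moduli schemes of semi-stable rank 2 bundles with determinants
$\OO$ and $\Lt$ are written $S_O$ and $S_\theta$. Their analogues for
Higgs bundles, with fields taking values in $\Omega$ and in $\Lt$
respectively, are $S_O(\Omega)$ and $S_\theta(\Lt)$. For a bundle $V$, put
$$
J_2(V) = \{V \otimes L : L^2 \cong \OO\}.
$$

The two theorems below are the main results of Joshi and Xia \cite{JX}.
We state the first in the sharper form given by Yu and Xia
\cite[\S 12]{YX}.

\begin{thm}\label{thm:bundles}
The bundle $V_1 = F_*\OO$ is a stable extension of $\Lt$ by $\OO$, and
$J_2(V_1) = \{V_1\}$. A bundle $V \in S_\theta$ has semi-stable
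pull-back $F^*V$ if and only if $V \not\cong V_1$. Consequently there
is a morphism
$$
\Lt^{-1} \otimes F^* : S_\theta \setminus J_2(V_1) \longrightarrow S_O.
$$
\end{thm}

\begin{thm}\label{thm:higgs}
\mbox{}
\begin{enumerate}
\item The bundle underlying a point of $S_\theta(\Lt)$ lies in
$S_\theta$ or in $J_2(\OO \oplus \Lt)$.
\item Each $W \in J_2(\OO \oplus \Lt)$ has a Higgs field $\phi_0$, and
$V_1$ has a Higgs field $\phi_1$, such that $(W,\phi_0)$,
$(V_1,\phi_1)$ and their Frobenius pull-backs are stable.
\end{enumerate}
Consequently there is a morphism
$$
\Lt^{-1} \otimes F^* : U \longrightarrow S_O(\Omega)
$$
on an open set $U \subset S_\theta(\Lt)$ containing
$S_\theta \setminus J_2(V_1)$, the point $(V_1,\phi_1)$ and all the
points $(W,\phi_0)$.
\end{thm}

The twist $\Omega^{-1}$ printed in \cite{JX} should be $\Lt^{-1}$
\cite[\S 13]{YX}, and the target of the second morphism is named as in
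\cite[\S 3]{JX}. Our $\Lt$ is the theta characteristic chosen in
\cite[\S 4]{JX}; the others are covered in \S\ref{sec:complements}.

The original proof of Theorem~\ref{thm:bundles} finds a line subbundle
of degree 0 in $V$ by a theorem of Narasimhan and Ramanan \cite{NR},
and then computes the kernel of Frobenius on extension classes. The
shortest earlier proof known to us is that of Yu and Xia
\cite[\S\S 3, 5]{YX}, found independently by Joshi and Ramanan and
published in \cite{JRXY}; Mehta and Pauly \cite{MP} treat rank $p$ in
characteristic $p$. That proof starts from a destabilizing quotient
$F^*V \to Q$ and its adjoint $V \to F_*Q$, and has four steps:
\begin{enumerate}
\item[(a)] compute $\det F_*Q$ for every line bundle $Q$;
\item[(b)] bound the degrees of the line subsheaves of $F_*Q$;
\item[(c)] combine (b) with the stability of $V$ to show that the
adjoint is injective;
\item[(d)] compare the degrees of $V$ and $F_*Q$ to show that it is
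bijective, and then their determinants to identify $Q$.
\end{enumerate}

Our proof is a shortening of this one. We keep the adjoint map, written
in local frames of $Q$, and the one-line identity (\ref{eq:det}), which
is the local form of (a). Steps (b)--(d) turn out to be unnecessary.
The local determinants glue to a section of $Q$. If the section is
non-zero, it gives an isomorphism $V \cong V_1$ at once. If it is zero,
the destabilizing subbundle comes from $V$. This is
Proposition~\ref{prop:descent}. It assumes nothing about the stability
of $V$, and so it also determines the largest possible $U$
(Proposition~\ref{prop:U}).

In Theorem~\ref{thm:higgs}, the Higgs fields and the degree comparison
for part (1) are those of \cite{JX}. For part (2), we replace the two
separate computations made there by the argument familiar from
Hitchin's nilpotent field on $\Omega^{1/2} \oplus \Omega^{-1/2}$
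\cite{Hi}.

\section{Subbundles and the Frobenius Morphism}

A local section $v$ of a bundle $V$ pulls back to a local section
$F^*v$ of $F^*V$. This operation is additive, and $F^*(fv) = f^2F^*v$.

The sheaf $V_1 = F_*\OO$ is $\OO$ with the module structure
$f \cdot a = f^2a$. It is coherent and torsion-free. Its fiber at a
closed point $x$ with local parameter $t$ is
$\mathcal{O}_{X,x}/(t^2)$, so $1,t$ is a frame near $x$. Thus
\begin{equation}\label{eq:ext}
0 \longrightarrow \OO \longrightarrow V_1 \longrightarrow \Lt
\longrightarrow 0
\end{equation}
is an exact sequence of bundles, and $\det V_1 = \Lt$. Since
$d(f^2a) = f^2\,da$, the rule $F^*[a] \mapsto da$ defines a map
$\Lt^2 = F^*\Lt \to \Omega$. It takes the generator $F^*[t]$ to the
generator $dt$, so $\Lt^2 \cong \Omega$ and $\deg \Lt = 1$.

For a local function $g$, let $m_g$ be the endomorphism $a \mapsto ga$
of $V_1$. Its square $a \mapsto g^2a$ is the scalar $g$. Hence
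$(\det m_g)^2 = g^2$, which in characteristic 2 means
\begin{equation}\label{eq:det}
\det m_g = g.
\end{equation}
This is the classical formula for the norm of an inseparable quadratic
extension.

\begin{prop}\label{prop:descent}
Let $V \not\cong V_1$ be any rank $2$ bundle with determinant $\Lt$.
Then every line subbundle $M \subset F^*V$ of degree at least $2$
equals $F^*N$ for a line subbundle $N \subset V$.
\end{prop}

\begin{proof}
As $\deg F^*V = 2$, the line bundle $Q = F^*V/M$ has degree at most 0.
Each local generator $e$ of $Q$ defines, over its domain, an
$\OO$-linear map $u_e : V \to V_1$ by
$$
F^*v \bmod M = u_e(v)\,e.
$$
Fix an isomorphism $\det V \cong \det V_1$, so that $\det u_e$ is a
function. For a unit $g$ we have $u_e = m_g \circ u_{ge}$, so
$\det u_e = g \det u_{ge}$ by (\ref{eq:det}). Therefore
$$
s = (\det u_e)\,e
$$
does not depend on $e$, and is a global section of $Q$.

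If $s \neq 0$, then $s$ vanishes nowhere, because $\deg Q \le 0$.
Taking $e = s$ gives a global map $u_s : V \to V_1$ of determinant 1,
contrary to $V \not\cong V_1$.

So $s = 0$, and $u_e$ kills a non-zero local section $v$. Let
$N \subset V$ be the line subbundle containing $v$. The line subbundles
$F^*N$ and $M$ both contain $F^*v \neq 0$, so they are equal.
\end{proof}

\section{Stability of Vector and Higgs Bundles}\label{sec:stability}

A rank 2 bundle $V$ is semi-stable if $2\deg N \le \deg V$ for all line
subbundles $N$, and stable if the inequality is always strict. A Higgs
field with values in a line bundle $T$ is a map
$\phi : V \to V \otimes T$. For the pair $(V,\phi)$, the inequality is
required only when $N$ is invariant, that is, when
$\phi(N) \subset N \otimes T$.

The following properties of $V_1$ are known \cite[\S\S 3, 12]{YX}. They
are not used in proving that the other bundles in $S_\theta$ remain
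semi-stable.

\begin{prop}\label{prop:V1}
The bundle $V_1$ is stable, $F^*V_1$ is not semi-stable, and
$J_2(V_1) = \{V_1\}$.
\end{prop}

\begin{proof}
The map $\epsilon : F^*V_1 \to \OO$, $F^*a \mapsto a$, is onto. Its
kernel has degree 2 and destabilizes $F^*V_1$. For a line subbundle
$N \subset V_1$, the map $\epsilon$ is non-zero on $F^*N$, so
$\deg N \le 0$. Finally, $V_1 \otimes L \cong F_*(L^2)$ by the
projection formula.
\end{proof}

\begin{prop}\label{prop:nilpotent}
Let $L$ and $T$ be line bundles with $\deg T > 0$. Given an extension
$$
0 \longrightarrow L \stackrel{i}{\longrightarrow} V
\stackrel{\pi}{\longrightarrow} L \otimes T \longrightarrow 0,
$$
put $\phi = (i \otimes 1_T) \circ \pi$. Then $(V,\phi)$ and
$(F^*V,F^*\phi)$ are stable.
\end{prop}

\begin{proof}
If $N \neq L$ is a line subbundle, then $\phi(N)$ is a non-zero
subsheaf of $L \otimes T$, so $N$ is not invariant. For $L$ itself,
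$2\deg L < \deg V$. The pull-back is a pair of the same form, with
$L^2$ and $T^2$ in place of $L$ and $T$.
\end{proof}

To pass from bundles to morphisms we use the standard facts about these
moduli schemes \cite{Se, Ni}. Semi-stability is open in families, and a
family of semi-stable objects has a classifying morphism. In rank 2 and
odd degree, the moduli scheme is the geometric quotient, by change of
basis, of a scheme $R$ carrying a family of the objects classified.

Pull this family back by the absolute Frobenius of $X \times R$, which
restricts to $F$ on $X \times \{r\}$ for each $r \in R(k)$, and twist
it by $\Lt^{-1}$. The members of the new family have trivial
determinant. Its semi-stable locus is an invariant open subset of $R$,
and the classifying morphism on that subset is invariant, so both
descend to the quotient. Thus the points of $S_\theta$, or of
$S_\theta(\Lt)$, with semi-stable pull-back form an open set, on which
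$\Lt^{-1} \otimes F^*$ is a morphism to $S_O$, or to $S_O(\Omega)$.

\section{The Frobenius Map on the Moduli Spaces}

\subsection{Vector bundles}
Let $V \in S_\theta$ with $V \not\cong V_1$. A line subbundle
destabilizing $F^*V$ would have degree at least 2. By
Proposition~\ref{prop:descent} it would be $F^*N$ with $N \subset V$
and $\deg N \ge 1$, which the semi-stability of $V$ forbids. So $F^*V$
is semi-stable. Together with (\ref{eq:ext}) and
Section~\ref{sec:stability}, this gives Theorem~\ref{thm:bundles}.

\subsection{Higgs bundles}
Let $(V,\phi) \in S_\theta(\Lt)$ with $V \notin S_\theta$. Choose a
line subbundle $N \subset V$ of degree at least 1, and put $L = V/N$.
Since $N$ is not invariant, the composite
$$
N \stackrel{\phi}{\longrightarrow} V \otimes \Lt
\longrightarrow L \otimes \Lt
$$
is non-zero. Its target has degree $2 - \deg N \le \deg N$, so it is an
isomorphism. The second arrow therefore splits, and
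$V \cong L \oplus (L \otimes \Lt)$. Taking determinants gives
$L^2 \cong \OO$, which is part (1) of Theorem~\ref{thm:higgs}.

For part (2), apply Proposition~\ref{prop:nilpotent} with $T = \Lt$.
The split extension $W = L \oplus (L \otimes \Lt)$ gives $\phi_0$, and
the extension (\ref{eq:ext}) gives $\phi_1$.

Let $U \subset S_\theta(\Lt)$ be the open set of all points with
semi-stable pull-back. It contains $(W,\phi_0)$ and $(V_1,\phi_1)$. By
Theorem~\ref{thm:bundles} it also contains
$S_\theta \setminus J_2(V_1)$, embedded by $V \mapsto (V,0)$. The proof
of Theorem~\ref{thm:higgs} is complete.

\subsection{The indeterminacy locus and other theta characteristics}
\label{sec:complements}
The projection formula identifies $V_1 \otimes \Lt$ with $F_*\Omega$,
so a Higgs field on $V_1$ takes functions to 1-forms. For example,
$\phi_1$ is the exterior derivative $d$.

\begin{prop}\label{prop:U}
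The complement of $U$ consists of the pairs $(V_1,\, a \mapsto a\omega)$
with $\omega \in H^0(X,\Omega)$.
\end{prop}

\begin{proof}
Let $(V,\phi) \in S_\theta(\Lt)$, and let $M \subset F^*V$ be a line
subbundle of degree at least 2. If $V \not\cong V_1$, then $M = F^*N$
with $\deg N \ge 1$. The map $N \to (V/N) \otimes \Lt$ induced by
$\phi$ is non-zero, hence so is its pull-back, and $M$ is not invariant.

If $V = V_1$, then $\epsilon(M) = 0$ by degree, so $M = \ker\epsilon$.
This subbundle is invariant exactly when
$(\epsilon \otimes 1) \circ F^*\phi : F^*V_1 \to \Omega$ factors through
$\epsilon$. That map sends $F^*a$ to $\phi(a)$, so the condition is that
$\phi(a) = a\omega$ for some $\omega \in H^0(X,\Omega)$.
\end{proof}

Finally, let $T$ be any theta characteristic. Multiplication by 2 is
surjective on the Jacobian, so $T \cong A^2 \otimes \Lt$ for a line
bundle $A$. Tensoring by $A$ shows that $A \otimes V_1$ is the only
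stable rank 2 bundle of determinant $T$ destabilized by $F$. This is
the general form of Theorem~\ref{thm:bundles}, as corrected in
\cite[\S 13]{YX}.

Theorem~\ref{thm:higgs} also holds with $T$ and $A \otimes V_1$ in place
of $\Lt$ and $V_1$. Only the construction of $\phi_1$ changes: take
$d : V_1 \to F_*\Omega \cong V_1 \otimes T$, tensored by $A$. The second
paragraph of the last proof uses only $T^2 \cong \Omega$, and $d$ is not
of the form $a \mapsto a\omega$, so $\ker\epsilon$ is not invariant.
Every other line subbundle of $F^*V_1$ maps non-trivially to $\OO$ and
so has degree at most 0. Hence the pull-back is stable.

\end{document}
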